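\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\def\p{\partial}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Smale's theorem for Lotka--Volterra competition]
{A version of Smale's theorem\\ for competitive Lotka--Volterra systems\\ with the optimal number of species}
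\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smale proved that $n$ competing species can display any dynamics of dimension $n-1$ if their growth rates may be arbitrary smooth functions. For the Lotka--Volterra equations, whose growth rates are affine, the known realization theorems use a number of species that depends on the target and on the accuracy. We remove this dependence. For every $n\geq 6$, every orientation-preserving embedding of the $(n-2)$-dimensional ball into its interior is a $C^r$ limit of first return maps on carrying simplices of autonomous competitive Lotka--Volterra systems with exactly $n$ species. The dimension $n-2$ is optimal. As an application, we show that these systems have uniformly hyperbolic strange attractors, and arbitrarily many attracting normally hyperbolic invariant tori of each dimension up to $n-2$.
\end{abstract}

\maketitle

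\tableofcontents

\section{Introduction and statement of the main result}

A basic question of mathematical ecology is which long-term behaviors are compatible with pure competition. Smale \cite{Smale} answered it for the general equations $\dot x_i=x_iM_i(x)$ with $\p M_i/\p x_j<0$: every smooth flow on the $(n-1)$-simplex that preserves its faces occurs on an attracting simplex of such a system with $n$ species. His construction encodes the flow in the functions $M_i$. It leaves open what happens in the classical model, the {\it competitive Lotka--Volterra system}
\begin{equation}\label{LV}
\dot x_i=x_i\Big(b_i-\sum_{j=1}^n a_{ij}x_j\Big),\qquad b_i>0,\quad a_{ij}>0,\qquad x\in\R^n_+,
\end{equation}
which has only $n^2+n$ parameters.

For $n=3$, a classification was given by Zeeman \cite{Zeeman}, and systems with nine limit cycles were found recently \cite{LTY,WSD}. For $n=4$, chaos has long been observed numerically \cite{ACPT,Vano}. The closest results to ours concern large $n$. Kozlov and Vakulenko \cite{KV} showed that Lotka--Volterra systems generate all hyperbolic dynamics. Andrade, Frongillo, and Piliouras \cite{AFP}, using the embedding of \cite{BG}, approximated arbitrary flows by the equivalent replicator equations. In both works the target is expanded in a family of basic functions, and each term of the expansion requires a species. The number of species is therefore not bounded in terms of the dimension of the target.

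In this paper we prove that, for $n\geq6$, the conclusion of Smale's theorem holds for \eqref{LV} with no additional species, in the sense of approximation of return maps.

\subsection{The carrying simplex and return maps}
The long-term dynamics of \eqref{LV} takes place on a hypersurface.

\begin{theorem}[\cite{Hirsch}, see also \cite{Zeeman}]\label{thm:hirsch}
System \eqref{LV} has a compact invariant set $\Sigma\subset\R^n_+\setminus\{0\}$ that meets each ray of $\R^n_+$ from the origin exactly once, and every nonzero trajectory in $\R^n_+$ is asymptotic to one in $\Sigma$.
\end{theorem}

The set $\Sigma$ is called the {\it carrying simplex}. We will control its smoothness by the following form of Fenichel's theorem on slow manifolds.

\begin{theorem}[{\cite[Theorem 9.1]{F79}}]\label{thm:fen}
Consider $\dot x=\Lambda F_0(x)+F_1(x)$, where $F_0,F_1$ are smooth and $F_0$ vanishes on a hyperplane $M$. Suppose that $DF_0$ has a negative eigenvalue at each point of a compact convex set $Q\subset M$. Then, for each finite $r$ and all large $\Lambda$, there is a locally invariant $C^{r+1}$ hypersurface $M_\Lambda$ containing every complete orbit that lies in a fixed neighborhood of $Q$. As $\Lambda\to\infty$, it converges to $M$ in $C^{r+1}$ near $Q$, and the vector field on it converges in $C^r$ to the projection of $F_1$ onto $TM$ along the eigendirection of the negative eigenvalue.
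\end{theorem}

Smale's statement cannot hold literally for \eqref{LV}, even up to small errors, because \eqref{LV} has at most one isolated positive equilibrium. We therefore compare dynamics through return maps, as in Turaev's theory of universal dynamics \cite{Turaev}. Let $\B^d$ be the closed unit ball of $\R^d$. A $C^r$ map $G:\B^d\to\operatorname{int}\B^d$ is a {\it return map} of \eqref{LV} if there is a $C^r$ embedding $\iota:\B^d\to\operatorname{int}\R^n_+$ such that the vector field is nowhere tangent to the disc $\iota(\B^d)$ and, for every $x\in\B^d$, the trajectory of $\iota(x)$ first returns to this disc at $\iota(G(x))$. A cross-section of the flow on $\Sigma$ has dimension $n-2$.

\subsection{Main result}
Our main result says that all maps of this dimension occur, up to an arbitrarily small error.

\begin{mtheorem}\label{thmA}
Let $n\geq6$ and $1\leq r<\infty$, and let $f:\B^{n-2}\to\operatorname{int}\B^{n-2}$ be a smooth orientation-preserving embedding. Then every $C^r$ neighborhood of $f$ contains a return map of a competitive Lotka--Volterra system \eqref{LV} with $n$ species. The carrying simplex of this system is of class $C^r$ and contains the corresponding disc.
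\end{mtheorem}

The dimension cannot be increased.

\begin{proposition}\label{prop:sharp}
For each $n\geq3$ there is a smooth orientation-preserving embedding $\B^{n-1}\to\operatorname{int}\B^{n-1}$ that is not a $C^1$ limit of return maps of systems \eqref{LV} with $n$ species.
\end{proposition}

Thus, for $d\geq 4$, a community of $d+2$ competitors can approximate all these $d$-dimensional maps, and a community of $d+1$ cannot. The universality theorems of \cite{MT,Turaev} concern generic elements of function spaces, so they do not apply to a finite-parameter family such as \eqref{LV}.

The proof needs an unlimited number of free parameters, and finds them in the position of the disc. We couple a slow oscillator to a fast one. At each turn of the slow oscillator the system receives two small kicks, which depend on the phase of the fast one. We make the multipliers of the slow oscillator roots of unity of large prime order $K$. By Kronecker's theorem, the phases of the kicks in $K-1$ consecutive turns can then be prescribed independently by moving the disc. Averaging over the turns gives a non-autonomous differential equation in which these phases act as controls.

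Section \ref{sec:relay} reduces Theorem \ref{thmA} to a statement on relay systems, Theorem \ref{thmB}. Both theorems are proven in Section \ref{sec:proof}.

\begin{remark}
The construction uses six species, and we do not decide whether Theorem \ref{thmA} holds for $n=4$ or $n=5$. The discs we obtain are small and the coefficients are large. We give no effective bounds for them.
\end{remark}

\subsection{Application to attractors of competing species}
Limit cycles, and invariant tori of codimension at least two, can be arbitrarily numerous in polynomial vector fields of a fixed degree (see \cite{BZ,NP}). Theorem \ref{thmA} shows that this happens for attractors within the class \eqref{LV}, and it also yields strange attractors.

\begin{proposition}\label{prop:app}
Let $n\geq6$. Each of the following holds on a non-empty open set of systems \eqref{LV} with $n$ species.
\begin{itemize}
\item[(a)] Given a hyperbolic attractor of a map $f$ as in Theorem \ref{thmA}, the system has a hyperbolic attractor in $\operatorname{int}\R^n_+$ that is orbit equivalent to its suspension. This includes the Plykin attractor.
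\item[(b)] Given $1\leq m\leq n-2$ and $N\geq1$, the system has at least $N$ attracting normally hyperbolic invariant $m$-tori in $\operatorname{int}\R^n_+$.
\end{itemize}
\end{proposition}

Propositions \ref{prop:sharp} and \ref{prop:app} are proven in Section \ref{sec:app}.

\section{Reduction to a relay system}\label{sec:relay}

Put $d=n-2$. Let $g_0,\dots,g_d$ be affine functions of $(s,y)\in\R\times\R^d$, and consider
\begin{equation}\label{class}
\dot w=g_0(s,y),\qquad \dot y_i=g_i(s,y)\quad(1\leq i\leq d),
\end{equation}
where $s$ is a function of $w$. We also allow the last equation to be replaced by $\dot y_d=y_d\,g_d(s,y)$, with $y_d>0$. In that case we call the index $d$ {\it exceptional}. All other indices are {\it ordinary}.

The next lemma uses Smale's device of adding a large common competition term.

\begin{lemma}\label{lem:LV}
Let $s=\tanh(w/\nu)$ with $\nu>0$, let $r$ be finite, and let $Q$ be a compact subset of the phase space of \eqref{class}. There are systems \eqref{LV} with $d+2$ species whose carrying simplex is of class $C^{r+1}$ and whose vector field, in a $C^{r+1}$ chart of $\Sigma\cap\operatorname{int}\R^{d+2}_+$, is arbitrarily $C^r$-close to \eqref{class} on $Q$.
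\end{lemma}

\begin{proof}
Name the species $x_+,x_-,x_1,\dots,x_d$, and let $\mu>0$. Put $y_i=(x_i-1)/\mu$ for ordinary $i$, and $y_d=x_d$ if $d$ is exceptional. Define
\[
S=x_++x_-,\qquad s=x_+-x_-,\qquad w=\frac{\nu}{2}\log\frac{x_+}{x_-},\qquad \Phi=1-S-\mu\sum_{i=1}^dy_i,
\]
so that $s=S\tanh(w/\nu)$. With $\Psi=\Lambda\Phi$, consider
\begin{equation}\label{big}
\dot x_\pm=x_\pm\big(\Psi\pm g_0/\nu\big),\qquad \dot x_i=x_i\big(\mu^2\Psi+\mu g_i\big),
\end{equation}
where $\mu g_d$ is replaced by $g_d$ if $d$ is exceptional. The growth rates are affine in $x$. The function $\Phi$ has a positive constant term and negative linear coefficients. Hence, for $\mu$ fixed and $\Lambda$ large, \eqref{big} is of the form \eqref{LV}.

On $\R^{d+2}_+$, each $|g_i|$ is bounded by a multiple of $1+|\Phi|$. So there is $C$ such that, for large $\Lambda$, all growth rates have the sign of $\Phi$ wherever $|\Phi|>C/\Lambda$. At such points $x\neq0$ we have $\Phi\dot\Phi<0$. At a maximum point of $|\Phi|$ on the invariant set $\Sigma$ we have $\Phi\dot\Phi=0$. Therefore $|\Phi|\leq C/\Lambda$ on $\Sigma$.

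Theorem \ref{thm:fen} applies to $M=\{\Phi=0\}$ and the simplex $M\cap\R^{d+2}_+$, because the relevant eigenvalue is a linear form in $x$ with negative coefficients. It gives $\Sigma\subset M_\Lambda$. Both sets meet each ray of $\R^{d+2}_+$ once, so $\Sigma=M_\Lambda\cap\R^{d+2}_+$.

Use $(w,y)$ as coordinates on $\Sigma$. From \eqref{big},
\[
\dot w=g_0,\qquad \dot y_i=(1+\mu y_i)(\mu\Psi+g_i),
\]
and $\dot y_d=y_d(\mu^2\Psi+g_d)$ in the exceptional case. By Theorem \ref{thm:fen}, the limit as $\Lambda\to\infty$ is obtained by setting $\Phi=0$ and determining $\Psi$ from $\dot\Phi=0$. On $Q$ these two conditions read
\[
S=1+\CO(\mu),\qquad \big(S+\CO(\mu^2)\big)\Psi=-sg_0/\nu+\CO(\mu).
\]
Thus $\Psi$ stays bounded in $C^r$ as $\mu\to0$, and the limit field tends to \eqref{class}. It suffices to take first $\mu$ small and then $\Lambda$ large.
\end{proof}

With $s=\sgn w$, we call \eqref{class} a {\it relay system}. A point of $\{w=0\}$ is an {\it upward crossing} if $g_0(1,y)$ and $g_0(-1,y)$ are both positive, and a {\it downward crossing} if both are negative. Suppose that the trajectory of an upward crossing next meets $\{w=0\}$ at a downward crossing, and then at an upward crossing. We let $P$ map the first of these three points to the last. The map $P$ is smooth on an open subset of $\{w=0\}$. Theorem \ref{thmA} will be deduced from the following result.

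\begin{mtheorem}\label{thmB}
Let $d\geq4$, let $f:\B^d\to\operatorname{int}\B^d$ be a smooth orientation-preserving embedding, and let a $C^r$ neighborhood of $f$ be given. There are a relay system, a smooth embedding $\iota:\B^d\to\{w=0\}$, and an integer $K\geq1$ such that
\begin{itemize}
\item $P^K$ is defined on $\iota(\B^d)$ and maps this disc into its interior;
\item $P^j(\iota(\B^d))\cap\iota(\B^d)=\emptyset$ for $0<j<K$;
\item $\iota^{-1}\circ P^K\circ\iota$ lies in the given neighborhood of $f$.
\end{itemize}
\end{mtheorem}

We now define the relay systems that we use. Put $k=d-4$. The variables are $v=(q,\xi)\in\R\times\C$, $z\in\C$, and $u\in\R^k$. The {\it slow oscillator} is
\begin{equation}\label{slow}
\dot q=\delta c\Big(\frac{\pi s}{2}-\frac{\pi}{3}\Big),\qquad
\dot\xi=(i-\delta\alpha)\xi+\frac{i\pi\delta}{2}(2\alpha+i\beta)s,
\end{equation}
with real parameters $\delta,c,\alpha,\beta$. The other equations are
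\begin{equation}\label{fast}
\dot z=\frac{i}{\e}\Big(z+\frac{\eta s}{2}\Big)+i\rho(E-c_1z),\qquad
\dot u_j=-\rho(U_j+U_{j+1})\quad(1\leq j\leq k),
\end{equation}
where
\[
E=e^{u_1+\re z},\qquad U_1=E-c_0,\qquad U_j=u_{j-1}+u_j\quad(2\leq j\leq k),\qquad U_{k+1}=0.
\]
Here $\e,\eta>0$ and $\rho\geq0$ are small. The constants are $c_0=I_0(r_0)$ and $c_1=I_1(r_0)/r_0$, where $I_0,I_1$ are the modified Bessel functions and $r_0>0$ is fixed in Proposition \ref{prop:key}. If $k=0$, the terms containing $\rho$ are absent and we set $\rho=0$. The switching function is
\begin{equation}\label{switch}
w=\ell(v)+\e\eta\re z,\qquad \ell(v)=q+\im\xi.
\end{equation}

The functions $w$ and $y=(\re\xi,\im\xi,\re z,\im z,U_2,\dots,U_k,E)$ are global coordinates, the entries after $\im z$ being absent if $k=0$. The derivatives $\dot q$, $\dot\xi$, $\dot z$, and $\dot u_j$ are affine in $(s,y)$. Hence so are $\dot w$, $\dot U_j$ for $j\geq2$, and $\dot E/E=\dot u_1+\re\dot z$. Therefore \eqref{slow}--\eqref{switch} is of the form \eqref{class}.

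\section{Averaging over free phases and proof of the main results}\label{sec:proof}

Section \ref{sec:osc} fixes the slow oscillator, and Section \ref{sec:limit} computes the limit of $P$ as $\e\to0$. Section \ref{sec:phases} shows that the iterates of this limit approximate all compositions of certain flows. In Section \ref{sec:AB} we deduce the two theorems from a density statement for these compositions, which is proven in Section \ref{sec:key}. Two routine convergence lemmas are left to the Appendix.

\subsection{The slow oscillator}\label{sec:osc}
Consider \eqref{slow} alone, with $s=\sgn\ell(v)$, and let $\Pi=\ker\ell$. Suppose that it has a periodic orbit $\Gamma$ meeting $\Pi$ only at an upward crossing $v_1$ and a downward crossing $v_2$. We read the index $j$ modulo $2$ and use the following notation.
\begin{itemize}
\item $s_1=1$ and $s_2=-1$ are the values of $s$ after the crossings.
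\item $V_j^-$ and $V_j^+$ are the velocities just before and just after $v_j$, and $p_j^\pm=\ell(V_j^\pm)$.
\item $T_j$ is the flight time from $v_j$ to $v_{j+1}$, and $T=T_1+T_2$.
\item $L_j:\Pi\to\Pi$ and $t_j:\Pi\to\R$ are the derivatives at $v_j$ of the transition map and of the flight time, and $L=L_2L_1$.
\end{itemize}
If $1$ is not an eigenvalue of $L$, there are unique linear forms $\tau_1,\tau_2$ on $\Pi$ such that
\begin{equation}\label{cob}
t_j=\tau_{j+1}\circ L_j-\tau_j.
\end{equation}
They are given by $\tau_1=(t_1+t_2\circ L_1)\circ(L-I)^{-1}$ and $\tau_2\circ L_1=\tau_1+t_1$. Define
\[
e_j=\frac{V_j^+}{p_j^+}-\frac{V_j^-}{p_j^-}\in\Pi,\qquad \gamma_j=\frac1{p_j^+}-\frac1{p_j^-}-\tau_j(e_j),
\]
and abbreviate
\[
(\tau,e,\gamma)=(\tau_1,e_1,\gamma_1),\qquad(\tilde\tau,\tilde e,\tilde\gamma)=(\tau_2\circ L_1,L_1^{-1}e_2,\gamma_2),\qquad\Delta=\tau(e)+\gamma.
\]

\begin{lemma}\label{lem:osc}
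For each sufficiently large prime $K$, one can choose parameters in \eqref{slow} and an orbit $\Gamma$ as above, converging to parameters and an orbit of the same kind as $K\to\infty$, so that the following hold.
\begin{itemize}
\item[(a)] The eigenvalues of $L$ are $\lambda_K$ and $\bar\lambda_K$, where $\lambda_K$ is a primitive $K$-th root of unity. The limit $\lambda_\infty=\lim\lambda_K$ is not a root of unity.
\item[(b)] If $\bv$ is a complex eigenvector for $\lambda_K$, then $\tau(\bv)\neq0$ and $\tilde\tau(\bv)/\tau(\bv)$ is transcendental.
\item[(c)] The limits of $\tau$, $e$, and $\Delta$ are nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi=Re^{i\psi}$ and $\chi=\arcsin(q/R)$, for $|q|<R$. For $\delta=0$ the orbits are circles, which cross $\Pi$ upward at $\psi=-\chi$ and downward at $\psi=\pi+\chi$. Use $(q,R)$ as coordinates at the upward crossing. The return map and the flight times are analytic in $(q,R)$ and in the parameters, for $\delta$ near $0$.

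Over one circle, $s$ has mean $2\chi/\pi$ and $se^{-i\psi}$ has mean $-(2i/\pi)\cos\chi$. Hence the return map is $\mathrm{id}+2\pi\delta\,\mathbf g+\CO(\delta^2)$, with averaged field
\[
\mathbf g(q,R)=\big(c(\chi-\pi/3),\ \alpha(2\cos\chi-R)\big).
\]
The first flight time is $\pi+2\chi+\CO(\delta)$. If $\chi'$ is the value of $\chi$ after the return, the total return time is
\begin{equation}\label{time}
2\pi-(\chi'-\chi)-2\pi\delta\beta\,\frac{\cos\chi}{R}+\CO(\delta^2).
\end{equation}

The field $\mathbf g$ vanishes at $(q,R)=(\sqrt3/2,1)$. There $d\chi=2\,dq-\sqrt3\,dR$, and its derivative is
\[
J=\begin{pmatrix}2c&-\sqrt3\,c\\-2\sqrt3\,\alpha&2\alpha\end{pmatrix},\qquad \operatorname{tr}J=2(c+\alpha),\qquad\det J=-2c\alpha.
\]
At $(c,\alpha)=(-1,1)$ the eigenvalues of $J$ are $\pm i\sqrt2$, and $(c,\alpha)\mapsto(\operatorname{tr}J,\det J)$ is a local diffeomorphism. Near this point, for small $\delta\neq0$ and $\beta$, the implicit function theorem gives an orbit $\Gamma$ with $L=I+2\pi\delta J+\CO(\delta^2)$. Write one eigenvalue of $L$ as $\exp(2\pi\delta\hat\lambda)$. Then $\hat\lambda$ extends analytically to $\delta=0$, where it is an eigenvalue of $J$. We may therefore use $(\hat\lambda,\beta,\delta)$, near $(i\sqrt2,0,0)$, as parameters.

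The differential of \eqref{time} and the matrix $L-I$ are both divisible by $\delta$. So $\tau$ and $\tilde\tau$ also extend analytically to $\delta=0$, where
\[
\tau(\bv)=-d\chi(\bv)-\frac{\beta}{\hat\lambda}\,d\Big(\frac{\cos\chi}{R}\Big)(\bv),\qquad\tilde\tau(\bv)=\tau(\bv)+2\,d\chi(\bv).
\]
The real linear forms $d\chi$ and $d(\cos\chi/R)$ are nonzero, so they do not vanish on an eigenvector with non-real eigenvalue. At $\delta=0$ the vector $\bv$ does not depend on $\beta$. It follows that $\tau(\bv)$ and $\p_\beta\big(\tilde\tau(\bv)/\tau(\bv)\big)$ are nonzero at $(i\sqrt2,0,0)$, and hence in a neighborhood of this point.

Fix a small rational $\delta>0$ and put $\lambda_\infty=\exp(2\pi i\sqrt2\,\delta)$. Choose primitive $K$-th roots of unity $\lambda_K\to\lambda_\infty$, which determine $\hat\lambda$. For each $K$, the ratio in (b) is an injective function of small $\beta$. It is thus transcendental for some $|\beta|<1/K$. This proves (a) and (b).

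For (c), we have already seen that $\tau\neq0$. The $q$-components of $V_1^+$ and $V_1^-$ have opposite signs, while $p_1^\pm>0$, so $e\neq0$. Finally, $p_1^+-p_1^-=\pi\delta(c+2\alpha)\neq0$, so $\Delta=1/p_1^+-1/p_1^-\neq0$.
\end{proof}

From now on the slow oscillator is the one given by Lemma \ref{lem:osc}. We choose linear coordinates $Z\in\R^2$ on $\Pi$, converging as $K\to\infty$, in which $L$ is the rotation by $\arg\lambda_K$.

\subsection{The limit return map}\label{sec:limit}
We study $P$ on a region of size $\e$ in the slow variables, the scale on which the phase of $z$ changes by a bounded amount. This scaling is familiar from the theory of separatrix crossings \cite{NST}.

Points of $\R^d$ are written $x=(Z,\zeta,u)\in\R^2\times\C\times\R^k$, with $\zeta=\zeta_1+i\zeta_2$. Linear maps of $\Pi$ act on $Z$ only, and vectors of $\Pi$ are regarded as constant vector fields. For a complex function $a$, we denote by $a\p_\zeta$ the real vector field with $\dot\zeta=a$. Put $\CR=i\zeta\p_\zeta$ and, for $\omega\in\C$,
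\[
X[\omega]=\re(\omega\zeta)(e+\gamma\CR)+\bar\omega\p_\zeta,\qquad
\tilde X[\omega]=\re(\omega\zeta)(\tilde e+\tilde\gamma\CR)-\bar\omega\p_\zeta.
\]
Both are real linear in $\omega$. Let $D=0$ if $k=0$. Otherwise let $D$ be the smooth vector field
\begin{equation}\label{D}
\dot Z=0,\qquad\dot\zeta=i\Big(e^{u_1}\frac{I_1(|\zeta|)}{|\zeta|}-c_1\Big)\zeta,\qquad\dot u_j=-(U_j+U_{j+1}),
\end{equation}
where now $U_1=e^{u_1}I_0(|\zeta|)-c_0$ and the other $U_j$ are as before.

\begin{proposition}\label{prop:limit}
Let $\Omega\subset\C\times\R^k$ be a closed ball. There is $\eta_0>0$ with the following property. For each $K$, each $0<\eta\leq\eta_0$, and each $0\leq\rho\leq\eta$, there are a sequence $\e\to0$ and $\e$-dependent local coordinates $(Z,\zeta,u)$ on $\{w=0\}$ in which $P$ converges, with all derivatives on compact subsets of $\R^2\times\Omega$, to a map
\begin{equation}\label{H}
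H(x)=L\Big(x+F\big(e^{i\tau(Z)},e^{i\tilde\tau(Z)},\zeta,u\big)\Big).
\end{equation}
The function $F$ is smooth on $\s^1\times\s^1\times\Omega$, and
\begin{equation}\label{F}
F(\omega,\tilde\omega,\zeta,u)=\eta\big(X[\omega]+\tilde X[\tilde\omega]\big)+\rho TD+\CO(\eta^2)
\end{equation}
in every $C^r$ norm, uniformly in $K$ and $\rho$.
\end{proposition}

\begin{proof}
Put $m=\eta\re z$. Near $v=v_j$ we parametrize $\{w=0\}$ by $(Z,z,u)$, where
\begin{equation}\label{param}
v=v_j+\e\big(Z-mV_j^-/p_j^-\big),\qquad Z\in\Pi.
\end{equation}
Equivalently, $v=v_j+\e(Z^+-mV_j^+/p_j^+)$ with $Z^+=Z+me_j$. Let $Z$ range over a compact set, and let $(z,u)$ range over a fixed bounded neighborhood of $\Omega$. We follow the solution with $s=s_j$.

{\it The next crossing.} The quantities $|z+\eta s_j/2|$ and $u$ vary at rate $\CO(\rho)$, so $(z,u)$ stays bounded during the flight. Thus $w$ differs by $\CO(\e)$ from the value of $\ell$ along the solution starting at $v_j$. Since $\e\eta\re\dot z=-\eta\im z+\CO(\e)$, their time derivatives differ by $\CO(\e)+\CO(\eta)$, and the constant in $\CO(\eta)$ does not depend on the range of $Z$. Hence, if $\eta_0$ is small, then for all small $\e$ the first positive zero of $w$ occurs at a time $T_j+\e\sigma$ with $\sigma$ bounded. Moreover, both ends of the flight are crossings. We mark the values at the end of the flight by a prime.

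{\it The slow variables.} By smooth dependence on initial conditions,
\[
v(T_j+\e\sigma)=v_{j+1}+\e\Big(L_jZ^++\big(\sigma-t_j(Z^+)-m/p_j^+\big)V_{j+1}^-\Big)+\CO(\e^2).
\]
Comparing with \eqref{param} at $v_{j+1}$ gives, up to terms $\CO(\e)$,
\begin{equation}\label{slowlim}
Z'=L_jZ^+,\qquad\sigma=t_j(Z^+)+\frac{m}{p_j^+}-\frac{m'}{p_{j+1}^-}.
\end{equation}

{\it The fast variables.} Write $z(t)+\eta s_j/2=e^{it/\e}\hat z(t)$. Then $(\hat z,u)$ satisfies an equation whose right-hand side is smooth and $2\pi$-periodic in $t/\e$. The means over $\varphi$ of $e^{\re(e^{i\varphi}\hat z)}$ and of $e^{-i\varphi}e^{\re(e^{i\varphi}\hat z)}$ are $I_0(|\hat z|)$ and $\hat zI_1(|\hat z|)/|\hat z|$. So the averaged field is $\rho D_j$, where $D_j=D+\CO(\eta)$ is obtained from \eqref{D} by replacing $e^{u_1}$ with $e^{u_1-\eta s_j/2}$. Let $\Theta_j=\exp(\rho T_jD_j)$. This map commutes with rotations of $\hat z$. First order averaging \cite[Section 2.8]{SVM}, applied also to the variational equations, gives
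\begin{equation}\label{fastlim}
(\hat z,u)(T_j+\e\sigma)=\Theta_j(z+\eta s_j/2,u)+\CO(\e),
\end{equation}
together with all derivatives with respect to the initial data. Derivatives involving $\sigma$ are $\CO(\e)$, because $\p_\sigma=\e\p_t$. Furthermore,
\begin{equation}\label{zprime}
z'+\eta s_j/2=e^{iT_j/\e}e^{i\sigma}\hat z(T_j+\e\sigma).
\end{equation}

By Dirichlet's approximation theorem, we can let $\e\to0$ along a sequence on which $e^{iT_1/\e}\to1$ and $e^{iT_2/\e}\to1$. By \eqref{zprime}, $\p m'/\p\sigma=\CO(\eta)$. So the second equation in \eqref{slowlim} determines $\sigma$, and the implicit function theorem shows that the transition map converges with all derivatives.

{\it The form of the limit.} At $v_j$, replace $z$ by the coordinate
\[
\zeta=(z-\eta s_j/2)\exp\big(-i\tau_j(Z)+im/p_j^-\big).
\]
This is a change of coordinates for all $Z$ when $\eta_0$ is small, since $\zeta e^{i\tau_j(Z)}=z+\CO(\eta)$ is a function of $z$ alone. Define also
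\[
\zeta^+=(z+\eta s_j/2)\exp\big(-i\tau_j(Z^+)+im/p_j^+\big),\qquad\CK_j(Z,\zeta,u)=(Z^+,\zeta^+,u).
\]
By \eqref{cob} and \eqref{slowlim},
\[
\sigma-\tau_{j+1}(Z')+m'/p_{j+1}^-=-\tau_j(Z^+)+m/p_j^+.
\]
Since $s_{j+1}=-s_j$, equations \eqref{fastlim} and \eqref{zprime} give $(\zeta',u')=\Theta_j(\zeta^+,u)$ in the limit. The limit transition map is therefore $L_j\circ\Theta_j\circ\CK_j$, and
\[
H=L\circ\Theta_2\circ(L_1^{-1}\circ\CK_2\circ L_1)\circ\Theta_1\circ\CK_1.
\]

The displacement $\CK_j-\mathrm{id}$ depends on $Z$ only through $\omega=e^{i\tau_j(Z)}$. Expanding in $\eta$, we find
\begin{align*}
Z^+&=Z+\eta\re(\omega\zeta)e_j+\CO(\eta^2),\\
\zeta^+&=\zeta+\eta s_j\bar\omega+i\eta\gamma_j\re(\omega\zeta)\zeta+\CO(\eta^2).
\end{align*}
Also, $\Theta_j=\mathrm{id}+\rho T_jD+\CO(\eta^2)$, and its displacement does not depend on $Z$. Composing the four maps gives \eqref{H} and \eqref{F}. The estimates are uniform in $K$ because the data of the slow oscillator converge.
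\end{proof}

\subsection{Choosing the phases}\label{sec:phases}
Let $R_\theta$ be the rotation of $\R^2$ by $\theta$. Using the limits of $\tau,e,\gamma$ as $K\to\infty$, put $\tau_\theta=\tau\circ R_\theta$, $e_\theta=R_{-\theta}e$, and
\begin{equation}\label{X}
X_\theta^\omega=\re\big(\omega\zeta e^{i\tau_\theta(Z)}\big)(e_\theta+\gamma\CR)+\bar\omega e^{-i\tau_\theta(Z)}\p_\zeta,\qquad\omega\in\C.
\end{equation}
These fields are complete, since $|\zeta|$ varies along them at rate at most $|\omega|$. The fields $\tilde X_\theta^\omega$ are obtained from $\tilde X[\omega]$ in the same way.

Let $\CP$ be the set of all finite compositions of the maps $\exp(X_\theta^\omega)$, with $\theta,\omega$ arbitrary, and $\exp(tD)$, with $t\geq0$. Each composition is taken on its natural domain.

\begin{proposition}\label{prop:phases}
Let $g\in\CP$ be defined on a closed ball $Q\subset\R^d$, and let a $C^r$ neighborhood of $g|_Q$ be given. There are $\Omega,K,\eta,\rho$ as in Proposition \ref{prop:limit}, and $Z^0\in\R^2$, such that the map
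\[
x\mapsto H^K(x+Z^0)-Z^0
\]
is defined on $Q$ and lies in the given neighborhood, and $H^j(Q+Z^0)$ is disjoint from $Q+Z^0$ for $0<j<K$.
\end{proposition}

\begin{proof}
{\it The averaged equation.} Let $T_*$ be the total time for which $D$ is used in $g$. For a complex step function $\omega(t,\theta)$ on $[0,1]\times[0,2\pi]$, consider the non-autonomous field
\begin{equation}\label{Y}
Y_t=\frac1{2\pi}\int_0^{2\pi}X_\theta^{\omega(t,\theta)}\,d\theta+T_*D,\qquad0\leq t\leq1.
\end{equation}
Its time-one map can be made arbitrarily $C^r$-close to $g$ on $Q$. Indeed, each factor $\exp(X_{\theta_0}^{\omega_0})$ is approximated by taking $\omega$ constant on a small rectangle around $\theta=\theta_0$, with integral $2\pi\omega_0$. Outside these rectangles we put $\omega=0$, and the time intervals between them supply the factors $\exp(tD)$. We fix such an $\omega$, and it remains to approximate the time-one map of \eqref{Y}.

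Choose $\Omega$ so that the trajectories of \eqref{Y} from $Q$ lie in the interior of $\R^2\times\Omega$. Choose $M>\sup|\omega|$ with $M\geq T_*/T$ for all $K$. Every point of the unit disc is the midpoint of a chord, so
\[
\omega=\tfrac M2\big(\omega^{(0)}+\omega^{(1)}\big)
\]
for step functions $\omega^{(0)},\omega^{(1)}$ of modulus one. For large $K$, put $\eta=M/K$ and $\rho=T_*/(KT)$.

{\it Independence of the phases.} Write $\lambda=\lambda_K$. For $C\in\C$, put $Z^0=\re(C\bv)$ and
\[
\omega_j=e^{i\tau(L^jZ^0)}=e^{i\re(C\lambda^j\tau(\bv))},\qquad
\tilde\omega_j=e^{i\tilde\tau(L^jZ^0)}=e^{i\re(C\lambda^j\tilde\tau(\bv))}.
\]
We claim that the homomorphism $C\mapsto(\omega_j,\tilde\omega_j)_{0\leq j\leq K-2}$ has dense image in the $(2K-2)$-torus. Otherwise, by Kronecker's theorem, there are integer polynomials $p,\tilde p$ of degree at most $K-2$, not both zero, with
\[
p(\lambda)\tau(\bv)+\tilde p(\lambda)\tilde\tau(\bv)=0.
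\]
By Lemma \ref{lem:osc}(b), this forces $p(\lambda)=\tilde p(\lambda)=0$. This is impossible, since $K$ is prime and so $\lambda$ has degree $K-1$ over $\mathbb Q$. The claim follows. By recurrence of translations of the torus, the image stays dense when $C$ is restricted to the complement of any bounded set.

Put $\theta_j=j\arg\lambda$ modulo $2\pi$. We can thus choose $C$, with $|C|$ as large as we wish, such that
\begin{equation}\label{choice}
\big|\omega_j-\omega^{(j\bmod2)}(j/K,\theta_j)\big|<\frac1K,\qquad\big|\tilde\omega_j-(-1)^j\big|<\frac1K\qquad(0\leq j\leq K-2).
\end{equation}

{\it Averaging.} Let $x_j=L^{-j}H^j(x+Z^0)-Z^0$. Then $x_0=x$, and $x_K=H^K(x+Z^0)-Z^0$ because $L^K=I$. By \eqref{H} and \eqref{F},
\[
x_{j+1}=x_j+\frac1KY_j^K(x_j),\qquad Y_j^K=M\big(X_{\theta_j}^{\omega_j}+\tilde X_{\theta_j}^{\tilde\omega_j}\big)+T_*D+o(1).
\]
The error tends to zero as $K\to\infty$ in every $C^r$ norm on compact subsets of $\R^2\times\Omega$, uniformly in $j$ and $C$.

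As $K\to\infty$, the points $(j/K,\theta_j,j\bmod2)$, $0\leq j<K$, become equidistributed in $[0,1]\times[0,2\pi]\times\{0,1\}$. Indeed, the Weyl sums are
\[
\frac1K\sum_{j=0}^{K-1}\big(e^{2\pi ia/K}\lambda_K^b(-1)^l\big)^j,\qquad a,b\in\mathbb Z,\quad l\in\{0,1\}.
\]
If $(b,l)\neq(0,0)$, the ratio of this geometric sum tends to $(-1)^l\lambda_\infty^b\neq1$, so the expression tends to zero. If $(b,l)=(0,0)$ and $a\neq0$, it vanishes for large $K$.

The fields $X_\theta^\omega$ and $\tilde X_\theta^\omega$ are real linear in $\omega$. Hence equidistribution and \eqref{choice} give
\[
\frac1K\sum_{j<tK}Y_j^K(x)\longrightarrow\int_0^tY_{t'}(x)\,dt'.
\]
The one term whose phases were not prescribed, $j=K-1$, contributes $\CO(1/K)$. By Lemma \ref{lem:av}, the map $x_0\mapsto x_K$ converges in $C^r(Q)$ to the time-one map of \eqref{Y}, for any choices of $C$ satisfying \eqref{choice}.

Finally, fix a large $K$. The set $H^j(Q+Z^0)$ lies within a distance of $L^jZ^0$ that is bounded independently of $C$. Since $|L^jZ^0-Z^0|=|\lambda^j-1|\,|Z^0|$, the disjointness holds once $|C|$ is large.
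\end{proof}

The remaining ingredient is that $\CP$ is dense after rescaling. For $\kappa>0$, write $g_\kappa(x)=\kappa^{-1}g(\kappa x)$.

\begin{proposition}\label{prop:key}
There is a choice of $r_0>0$ for which every smooth orientation-preserving embedding $f:\B^d\to\R^d$ is, for each finite $r$, a $C^r$ limit of maps $g_\kappa$ with $g\in\CP$ and $\kappa>0$.
\end{proposition}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:AB}
Assume Proposition \ref{prop:key}, and choose $g$ and $\kappa$ with $g_\kappa$ close to $f$. Apply Proposition \ref{prop:phases} to $g$ and $Q=\kappa\B^d$, with an error that is small even after rescaling by $\kappa$. This fixes $K$, $\eta$, $\rho$, and $Z^0$.

The sets $H^j(Q+Z^0)$, $0\leq j\leq K$, are compact. So, for a small $\e$ from the sequence in Proposition \ref{prop:limit}, each $P^j$ is $C^r$-close to $H^j$ on $Q+Z^0$. In the coordinates of that proposition, define $\iota(x)=\kappa x+Z^0$. The three assertions of Theorem \ref{thmB} are open conditions that hold for $H$. Hence they hold for $P$, and Theorem \ref{thmB} is proven.

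Now replace $\sgn w$ by $\tanh(w/\nu)$. By Lemma \ref{lem:smooth}, the three assertions persist for small $\nu$. The trajectories from the disc, up to their $K$-th upward passage through $\{w=0\}$, fill a compact set and meet $\{w=0\}$ only transversally. Apply Lemma \ref{lem:LV} to a compact neighborhood of this set. Transition maps between transversal sections depend continuously on the vector field in the $C^r$ topology. Hence the three assertions hold for the flow on the carrying simplex of a system \eqref{LV} with $d+2=n$ species.

The disc consists of points of $\{w=0\}$ where $\dot w>0$. So, by the second assertion, the $K$-th upward passage is the first return to the disc. This proves Theorem \ref{thmA}.\qed

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
We use the method of Lie extensions from control theory \cite{AS,JK}, together with the passage to leading terms used in the study of transitive Lie algebras \cite{SS}.

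Let $\CW$ be the set of smooth vector fields $Y$ on $\R^d$ with the following property: for each $t\geq0$, each compact set on which $\exp(tY)$ is defined, each $r$, and each tolerance, some $g\in\CP$ is within that tolerance of $\exp(tY)$ in $C^r$ on the compact set. Define $\CW_0$ in the same way, but require instead that for {\it every} sufficiently small $\kappa$ some $g_\kappa$, $g\in\CP$, be within the tolerance.

Both kinds of approximability are preserved by compositions and limits. So, by the product formula for the flow of a sum, $\CW$ and $\CW_0$ are convex cones, closed under convergence with all derivatives on compact sets. By the product formula for the flow of a bracket,
\[
\fg=\CW\cap(-\CW)\qquad\text{and}\qquad\fg_0=\CW_0\cap(-\CW_0)
\]
are Lie algebras. The cone $\CW$ is invariant under the flows of complete fields in $\fg$, and likewise $\CW_0$ under those in $\fg_0$. By definition, $X_\theta^\omega\in\fg$ and $D\in\CW$.

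Write $\CO_l$ for a field that is $\CO(|x|^l)$ at the origin. Suppose that $Y=Y_l+\CO_{l+1}$, with $Y_l$ homogeneous of degree $l\geq0$. Then $\big(\exp(t\kappa^{1-l}Y)\big)_\kappa$ is the time-$t$ map of $\kappa^{-l}Y(\kappa x)$, and this field tends to $Y_l$ as $\kappa\to0$. Therefore
\begin{equation}\label{lead}
Y\in\CW\ \Longrightarrow\ Y_l\in\CW_0,\qquad\qquad Y\in\fg\ \Longrightarrow\ Y_l\in\fg_0.
\end{equation}

For $0\leq l\leq k$, let $V_l\subset\R^d$ be the subspace with coordinates $(Z,\zeta,u_1,\dots,u_l)$. We regard $\gl(V_l)$ as the space of linear vector fields that involve only these coordinates.

\begin{lemma}\label{lem:core}
The algebra $\fg_0$ contains $\gl(V_0)$, a nonzero constant field, a nonzero homogeneous quadratic field with zero divergence, and a homogeneous quadratic field with nonzero divergence.
\end{lemma}

\begin{proof}
Write $\p_1,\p_2$ for the derivatives in $\zeta_1,\zeta_2$, and put $\CE=\zeta_1\p_1+\zeta_2\p_2$. Recall that $\CR=\zeta_1\p_2-\zeta_2\p_1$. Let $A_\theta=X_\theta^1$ and $B_\theta=X_\theta^{-i}$.

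Fix $\theta$, and put $a+ib=\zeta e^{i\tau_\theta(Z)}$ and $N=e_\theta+\gamma\CR$. Since $\tau_\theta(e_\theta)+\gamma=\Delta$, in the coordinates $(Z,a,b,u)$ we have
\[
A_\theta=aN+\p_a,\qquad B_\theta=bN+\p_b,\qquad N=e_\theta+\Delta(a\p_b-b\p_a).
\]
Hence $[A_\theta,B_\theta]=\Delta\big((a^2+b^2)N+a\p_a+b\p_b\big)$. As $\Delta\neq0$, we obtain, in the original coordinates,
\[
\CE+|\zeta|^2(e_\theta+\gamma\CR)\in\fg.
\]

We have $e_{\theta+\pi}=-e_\theta$ and $\tau_{\theta+\pi}=-\tau_\theta$. Taking half-sums and half-differences of the fields at $\theta$ and $\theta+\pi$, we see that $\fg$ contains
\[
|\zeta|^2e_\theta,\qquad W=\CE+\gamma|\zeta|^2\CR,
\]
and also
\begin{align*}
\tfrac12(A_\theta-A_{\theta+\pi})&=\zeta_1e_\theta-\tau_\theta(Z)\p_2+\CO_2,\\
\tfrac12(B_\theta-B_{\theta+\pi})&=\zeta_2e_\theta+\tau_\theta(Z)\p_1+\CO_2,\\
A:=\tfrac12(A_0+A_\pi)&=\p_1-\zeta_2\tau(Z)e+\gamma\zeta_1\CR-\tfrac12\tau(Z)^2\p_1+\CO_3.
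\end{align*}
By \eqref{lead}, $\fg_0$ contains $\p_1$, the field $\CE$, the divergence-free field $|\zeta|^2e$, and the linear parts in the first two lines.

The operator $[\CE,\cdot\,]$ has eigenvalue $1$ on $\zeta_ie_\theta$ and $-1$ on $\tau_\theta(Z)\p_i$. So each of these fields, for $i=1,2$, lies in $\fg_0$. Since $e\neq0$ and $\tau\neq0$, the vectors $e_\theta$ span $\R^2$ and the forms $\tau_\theta$ span its dual. Thus $\fg_0$ contains both off-diagonal blocks of $\gl(\R^2\oplus\C)$, which generate $\mathfrak{sl}(V_0)$. Together with $\CE$, this gives $\gl(V_0)$.

Finally, $[|\zeta|^2\CR,\p_1]=-2\zeta_1\CR-|\zeta|^2\p_2$, and so
\[
A+[W,A]=-2\zeta_2\tau(Z)e-\gamma|\zeta|^2\p_2+\CO_3.
\]
The quadratic part lies in $\fg_0$ by \eqref{lead}. Its divergence is $-2\Delta\zeta_2\neq0$.
\end{proof}

\begin{lemma}\label{lem:gl}
For a suitable $r_0>0$, the algebra $\fg_0$ contains $\gl(\R^d)$.
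\end{lemma}

\begin{proof}
If $k=0$, this is Lemma \ref{lem:core}. Let $k\geq1$. Since $A_0=\p_1$ at the origin, we can fix a small $t>0$ such that $\phi=\exp(tA_0)$ sends the origin to a point with $\zeta\neq0$. Let $r_0$ be the value of $|\zeta|$ at that point. The map $\phi$ neither involves nor changes $u$. By the choice of $c_0$ and $c_1$, the field $D$ vanishes at $\phi(0)$. Thus $\phi^*D\in\CW$ vanishes at the origin, and its linear part $D_*$ lies in $\CW_0$.

For $0\leq l<k$, split $\R^d$ into $V_l$ and the remaining coordinates. By \eqref{D},
\[
D_*=D'+\varphi\,\p_{u_{l+1}}+u_{l+1}\mathbf w+D'',
\]
where $D'\in\gl(V_l)$, the field $D''$ involves only $u_{l+1},\dots,u_k$, $\varphi$ is a nonzero linear form on $V_l$, and $\mathbf w\in V_l$ is a nonzero vector. For $l=0$, the last two statements follow from $I_0'(r_0)=I_1(r_0)>0$. For $l\geq1$, we have $\varphi=-u_l$ and $\mathbf w=-\p_{u_l}$.

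Assume inductively that $\gl(V_l)\subset\fg_0$. Then $D_*-D'\in\CW_0$, and $\CW_0$ is invariant under $GL^+(V_l)$. For $h\in GL^+(V_l)$ and $M>0$, pulling back by $Mh$ gives
\[
M(\varphi\circ h)\,\p_{u_{l+1}}+M^{-1}u_{l+1}h^{-1}\mathbf w+D''\in\CW_0.
\]
Dividing by $M$ and letting $M\to\infty$, we get $(\varphi\circ h)\p_{u_{l+1}}\in\CW_0$. Multiplying by $M$ and letting $M\to0$, we get $u_{l+1}h^{-1}\mathbf w\in\CW_0$. The group $GL^+(V_l)$ acts transitively on nonzero vectors and on nonzero linear forms. Hence all fields of these two types lie in $\CW_0$, with both signs, and so in $\fg_0$. Together with $\gl(V_l)$ they generate $\gl(V_{l+1})$, which completes the induction.
\end{proof}

We now finish the proof of Proposition \ref{prop:key}. By Lemmas \ref{lem:core} and \ref{lem:gl}, $\fg_0$ contains all affine fields. For $l\geq2$, the $\gl(\R^d)$-module of homogeneous fields of degree $l$ is the direct sum of two non-isomorphic irreducible submodules, namely the divergence-free fields and the polynomial multiples of the radial field (see \cite{SS}). So $\fg_0$ contains the whole module as soon as it contains a nonzero element with zero divergence and an element with nonzero divergence.

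For $l=2$, these are provided by Lemma \ref{lem:core}. For $l\geq3$, they are obtained inductively, in linear coordinates $x_1,\dots,x_d$, from
\begin{align*}
[x_2^2\p_{x_2},\,x_2^{l-1}\p_{x_1}]&=(l-1)\,x_2^l\p_{x_1},\\
[x_2^2\p_{x_2},\,x_1x_2^{l-2}\p_{x_1}]&=(l-2)\,x_1x_2^{l-1}\p_{x_1}.
\end{align*}
Thus $\fg_0$ contains all polynomial vector fields.

The embeddings $x\mapsto tf(0)+(f(tx)-f(0))/t$, $0<t\leq1$, join $f$ to the linear map $Df(0)$, which has positive determinant. So $f$ is isotopic to the inclusion. By the isotopy extension theorem, it is the restriction of the time-one map of a smooth non-autonomous vector field. Approximate this field, on a compact set, by one that is piecewise constant in time and polynomial in space. It follows that $f$ is a $C^r$ limit of finite compositions of flows of fields in $\fg_0$. By the definition of $\CW_0$, all the factors of such a composition can be approximated with the same small $\kappa$. Since $g_\kappa\circ g'_\kappa=(g\circ g')_\kappa$, the proposition follows.\qed

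\section{Optimality and attractors of competing species}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $f$ be a linear orientation-preserving contraction of $\B^{n-1}$ whose eigenvalues of least modulus form a non-real pair. Every map $C^1$-close to $f$ has an attracting fixed point with the same property. If such a map were a return map of \eqref{LV}, there would be a positive periodic orbit whose multipliers of least modulus are non-real.

In $\operatorname{int}\R^n_+$, the Jacobian matrix of \eqref{LV} has negative off-diagonal entries. Hence the inverse of the monodromy matrix of the orbit has positive entries. By Perron's theorem, its eigenvalue of largest modulus is unique and real. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}]
In the proof of Theorem \ref{thmA}, the parameter $\Lambda$ is chosen last. As $\Lambda\to\infty$, the flow on $\Sigma$ converges, while the rate of contraction toward $\Sigma$ tends to infinity. It is therefore enough to find the attractors inside $\Sigma$. Hyperbolic attractors and normally hyperbolic invariant manifolds persist under $C^1$-small perturbations \cite{F71,KH}, which gives the openness.

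For (a), a return map $C^1$-close to $f$ has a hyperbolic attractor conjugate to the given one. Since it is a first return map, the trajectories through this attractor form an embedded copy of its suspension. The Plykin attractor is obtained by taking for $f$ the product of Plykin's map of the disc (see \cite{KH}) with a linear contraction.

For (b), choose $N$ disjoint smooth $(m-1)$-tori in $\operatorname{int}\B^{n-2}$, which are points if $m=1$. This is possible because $m-1\leq n-3$. Take a smooth function that equals the squared distance to these tori near them, and equals $|x|^2$ near the boundary. Let $f$ be the time-one map of its negative gradient flow. The tori consist of fixed points of $f$, and they are attracting and normally hyperbolic. A return map $C^1$-close to $f$ has $N$ such invariant tori. On each of them it is $C^1$-close to the identity, and hence isotopic to it. Their suspensions are the required $m$-tori.
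\end{proof}

\section*{Appendix: Technical lemmas}

\begin{lemma}\label{lem:smooth}
Let $Q$ be a compact subset of the domain of the map $P$ of a relay system. For small $\nu>0$, consider \eqref{class} with $s=\tanh(w/\nu)$. The trajectories from $Q$ meet $\{w=0\}$ transversally, first downward and then upward, and the resulting map converges to $P$ on $Q$ with all derivatives as $\nu\to0$.
\end{lemma}

\begin{proof}
Since $g_0$ is affine in $s$, it is bounded away from zero near a crossing, uniformly for $|s|\leq1$. There we take $w$ as the independent variable and obtain $dy/dw=G(s,y)$, with $G$ smooth. We have
\[
\int_\R|\tanh(w/\nu)-\sgn w|\,dw=\CO(\nu).
\]
Apply Gronwall's inequality to this equation and to its variational equations of all orders. It shows that the transition maps between $\{w=0\}$ and $\{w=\pm w_0\}$ converge with all derivatives, for a small fixed $w_0>0$. On the remaining parts of the trajectories $w$ is bounded away from zero, so the vector fields themselves converge with all derivatives. Composing the transition maps proves the lemma.
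\end{proof}

\begin{lemma}\label{lem:av}
Let $Y_t$, $0\leq t\leq1$, be a smooth vector field, piecewise constant in $t$, whose time-one map is defined on a closed ball $Q$. Let $N$ be a compact neighborhood of the trajectories from $Q$. Let $Y_j^K$, $0\leq j<K$, be smooth fields on $N$, uniformly bounded in each $C^r$ norm, such that
\[
\frac1K\sum_{j<tK}Y_j^K(x)\longrightarrow\int_0^tY_{t'}(x)\,dt'\qquad\text{as }K\to\infty,
\]
for all $t$ and $x$. Define $x_{j+1}=x_j+Y_j^K(x_j)/K$. Then, for large $K$ and $x_0\in Q$, all $x_j$ lie in $N$, and the map $x_0\mapsto x_K$ converges to the time-one map of $Y_t$ in each $C^r(Q)$.
\end{lemma}

\begin{proof}
Take a sequence $K\to\infty$ and a convergent sequence of initial points. Consider the polygonal paths through the points $(j/K,x_j)$, stopped when they first reach the boundary of $N$. They are uniformly Lipschitz, so a subsequence converges uniformly to a path $x(t)$.

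Divide the time interval into short subintervals, and freeze the argument of $Y_j^K$ on each of them. The total error is bounded by a constant times their maximal length. The hypothesis then gives $x(t)=x(0)+\int_0^tY_{t'}(x(t'))\,dt'$ as long as $x(t)$ is in the interior of $N$. By uniqueness, $x(t)$ is the trajectory of $x(0)$, which stays in that interior. This proves that the paths stay in $N$ for large $K$ and converge uniformly for $x_0\in Q$.

By the chain rule and the discrete Gronwall inequality, the derivatives of each order of $x_0\mapsto x_K$ are bounded uniformly in $K$. The Arzel\`a--Ascoli theorem then gives convergence in each $C^r(Q)$.
\end{proof}

\end{document}
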